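\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title{Integrable lattice KP and Toda hierarchies over nonabelian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Wang, Carpentier and Mikhailov \cite{WCM} found an algebra that lies between the free algebra of the nonabelian Volterra hierarchy \cite{Bog} and its quantum algebras \cite{Mik,CMW22}. Over it the Volterra equation commutes with its adjoint and has commuting local Hamiltonians. They conjectured the corresponding statements for the higher flows, checked them up to the fourth flow, and announced without details that the approach applies to other lattices.

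Here we give the construction for all flows of the nonabelian lattice KP hierarchy, whose Lax operator is a general Hessenberg matrix. Among stable ideals that make distant variables commute, one cubic relation is necessary and sufficient for the hierarchy to commute with its adjoint. The smallest such ideal can be generated with the first flow alone. The Toda, Kostant--Toda, Belov--Chaltikian and Volterra hierarchies arise as reductions. In the Volterra case the cubic relation is empty, and we obtain the algebra of \cite{WCM} together with part (i) of the conjecture made there. For the other lattices, the closest earlier results known to us are the quantum algebras of \cite{CMW25}.

Let $\cA$ be the unital free algebra over $\bbC$ with one generator $w_I$ for each finite nonempty interval $I=[i,j]\subset\bbZ$, and let $\cS(w_I)=w_{I+1}$. We write $b_n=w_{[n,n]}$ and $a_n=w_{[n,n+1]}$. Let $L$ be the $\bbZ\times\bbZ$ matrix with $L_{n,n+1}=1$, $L_{ji}=w_{[i,j]}$ for $j\ge i$, and zeros elsewhere. The lattice KP hierarchy \cite{Kup} consists of the commuting derivations
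\begin{equation}\label{lax}
\partial_{t_\ell}L=[(L^\ell)_{\ge0},L]=-[(L^\ell)_{<0},L],\qquad \ell\in\bbN,
\end{equation}
where the subscripts denote the upper triangular and strictly lower triangular parts. Its first member $\partial=\partial_{t_1}$ is
\begin{equation}\label{first}
\partial w_{[i,j]}=w_{[i,j+1]}-w_{[i-1,j]}+b_jw_{[i,j]}-w_{[i,j]}b_i .
\end{equation}

The characteristic polynomials $P_I$ and principal minors $\Delta_I$ of $L$ are defined by $P_\emptyset=1$ and
\begin{equation}\label{rec}
P_{[i,j]}(z)=zP_{[i,j-1]}(z)-\sum_{k=i}^jw_{[k,j]}P_{[i,k-1]}(z),\qquad \Delta_I=(-1)^{|I|}P_I(0).
\end{equation}
For example, $\Delta_{[n,n]}=b_n$ and $\Delta_{[n,n+1]}=b_{n+1}b_n-a_n$. Since $\Delta_I\pm w_I$ is a polynomial in the $w_J$ with $J\subsetneq I$, the minors also generate $\cA$ freely. Iterating \eqref{rec} gives a sum over partitions of $I$ into intervals. Grouping its terms by the set of sites that do not contribute a factor $z$, we get
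\begin{equation}\label{T}
T_I(\lambda):=\lambda^{|I|}P_I(\lambda^{-1})=\sum_{X\subset I}(-\lambda)^{|X|}\Delta_X .
\end{equation}
Here $\Delta_X$ is the product of the minors of the maximal subintervals of $X$, in decreasing order.

By \eqref{rec} at $z=0$, the matrix $L^{-1}$ is strictly lower triangular, has ones on the first subdiagonal, and has $(L^{-1})_{j+1,i-1}=P_{[i,j]}(0)$. From \eqref{lax} and $\partial_{t_\ell}L^{-1}=[(L^\ell)_{\ge0},L^{-1}]$ we read off
\begin{gather}
\partial_{t_\ell}w_I\in\langle w_J\,;\,J\supset I\rangle,\qquad \partial_{t_\ell}\Delta_I\in\langle \Delta_J\,;\,J\supset I\rangle,\label{supp}\\
\partial\Delta_{[i,j]}=b_{j+1}\Delta_{[i,j]}-\Delta_{[i,j]}b_{i-1}-\Delta_{[i,j+1]}+\Delta_{[i-1,j]}.\label{firstD}
\end{gather}
Let $^+$ be the antilinear anti-automorphism with $\Delta_I^+=\Delta_I$, so that $a_n^+=a_n+[b_n,b_{n+1}]$. The \emph{adjoint} hierarchy is $\partial_{\tau_\ell}x=(\partial_{t_\ell}x^+)^+$. Spectral parameters are central and are fixed by all involutions.

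\medskip
{\bf 1.} {\it Reduction to the algebra $\cA_\cJ$.} Call two intervals separated if their union is not an interval, and put
\[
\cI=\langle\, [w_I,w_J]\,;\,I,J\text{ separated}\,\rangle,\qquad
\Gamma_n=[\,b_n+b_{n+1},\ b_{n+1}b_n-a_n\,].
\]
The commutators of separated minors generate the same ideal. Hence $\cI^+=\cI$ and $T_I^+\equiv T_I$ modulo $\cI$.

The Hamiltonians are infinite sums, which we interpret through open chains. For a finite interval $\Lambda$, let $\pi_\Lambda:\cA\to\cA_\Lambda$ set $w_I=0$, or equivalently $\Delta_I=0$, for $I\not\subset\Lambda$. By \eqref{supp}, both hierarchies act on $\cA_\Lambda$. The \emph{closure} of an ideal $\cK$ is $\bigcap_\Lambda(\cK+\ker\pi_\Lambda)$, and $\cK$ is \emph{closed} if it equals its closure. A congruence modulo $\cK$ between infinite sums means a congruence modulo $\pi_\Lambda\cK$ on every $\Lambda$.

The support of a monomial is the union of its intervals. If in each generator of $\cK$ all monomials have the same support, then $\pi_\Lambda\cK\subset\cK$, and so $\cK$ is closed. This applies to $\cI$ and to the ideals of \cite{WCM}.

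Formula \eqref{T}, with $X$ running over finite sets, defines $T=T_\bbZ$ and $T_{\le n}=T_{(-\infty,n]}$. Following \cite{WCM}, where the sign of $\lambda$ is opposite, we put
\[
\log T(\lambda)=-\sum_{\ell\ge1}\frac{\lambda^\ell}{\ell}H_\ell .
\]
Modulo $\cI$, the $H_\ell$ are self-adjoint and local. Indeed, on a union of pairwise separated intervals $T$ is a product of commuting factors, so the terms of $\log T$ with disconnected support cancel. Thus $H_\ell\equiv\sum_k\cS^k(h_\ell)$, where $h_\ell$ is the part of $H_\ell$ supported on intervals starting at $0$. These intervals have at most $\ell$ sites, so $h_\ell\in\cA$, and $\ad H_\ell$ is a derivation of $\cA/\cI$. For instance, $h_1=b_0$ and $h_2=b_0^2+2a_0+[b_0,b_1]$.

\begin{thm}\label{th1}
Let $\cK\supset\cI$ be a closed ideal that is $\partial_{t_\ell}$--stable for all $\ell$. The following conditions are equivalent.
\begin{itemize}
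\item[(a)] $\Gamma_n\in\cK$ for all $n$.
\item[(b)] $T_{\le n}(\lambda)T_{\le n}(\mu)=T_{\le n}(\mu)T_{\le n}(\lambda)$ modulo $\cK$ for all $n$.
\item[(c)] $\cK$ is $\partial_{\tau_\ell}$--stable for all $\ell$, and modulo $\cK$, for all $\ell,m\in\bbN$ and $x\in\cA$,
\[
[H_\ell,x]=\partial_{t_\ell}x-\partial_{\tau_\ell}x,\qquad [\partial_{t_\ell},\partial_{\tau_m}]=0,\qquad [H_\ell,H_m]=0,\qquad \partial_{t_\ell}H_m=\partial_{\tau_\ell}H_m=0 .
\]
\item[(d)] $\cK$ is $\partial_{\tau_1}$--stable and $[\partial_{t_1},\partial_{\tau_1}]=0$ modulo $\cK$.
\end{itemize}
\end{thm}

\begin{thm}\label{th2}
There is a smallest closed $\partial_{t_1}$--stable ideal $\cJ\supset\cI$ satisfying {\rm (b)}. It is shift invariant, self-adjoint and $\partial_{t_\ell}$--stable for all $\ell$. Consequently {\rm (a)--(d)} hold in $\cA_\cJ=\cA/\cJ$, and $\cJ$ is the smallest closed ideal that contains $\cI$ and the $\Gamma_n$ and is stable under the hierarchy.
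\end{thm}

The cubic relation does not follow from stability. If $\Lambda=[n,n+1]$, then $\ker\pi_\Lambda$ is closed, is stable and contains $\cI$, but does not contain $\Gamma_n$.

\medskip
{\bf 2.} {\it The Miwa shift on an open chain.} In this section and the next we work in $\cA_\Lambda$ with $\Lambda=[1,N]$, and write $\cI$ for $\pi_\Lambda\cI$. For $n\ge0$ put
\[
\psi_n=P_{[1,n]}(z),\qquad T_n=T_{[1,n]},\qquad q_n=b_1+\dots+b_n,\qquad d_n=T_{n+1}(\lambda)T_n(\lambda)^{-1}.
\]
Then $T_n(\mu)=1-\mu q_n+\cdots$. For $n\ge N$ we have $T_n=T$ and $q_n=H:=H_1$.

Any monic polynomials $\psi_1,\dots,\psi_N$ of degrees $1,\dots,N$ determine the $w_I$ in \eqref{rec} uniquely. So the nonconstant coefficients of $T_1,\dots,T_N$ generate $\cA_\Lambda$ freely. Those of $T_1,\dots,T_n$ generate the subalgebra $\cB_n$ generated by the $w_I$ with $I\subset[1,n]$.

The Miwa shift
\[
\Phi=\exp\Big(-\sum_{\ell\ge1}\frac{\lambda^\ell}{\ell}\partial_{t_\ell}\Big):\ \cA_\Lambda\to\cA_\Lambda[[\lambda]]
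\]
is a homomorphism that commutes with $\partial$. It is known to act as a Christoffel transformation; see \cite{AAGMM} for matrix polynomials. We include a proof of the form we need.

\begin{lemma}\label{chr}
For all $n\ge0$,
\begin{align}
\partial T_n(\mu)&=\mu^{-1}\big(T_{n+1}(\mu)-T_n(\mu)\big)+b_{n+1}T_n(\mu),\label{dT}\\
(\mu-\lambda)\,\Phi T_n(\mu)&=\mu\, d_nT_n(\mu)-\lambda T_{n+1}(\mu),\label{PhiT}\\
\Phi q_n&=q_{n+1}+\lambda^{-1}(d_n-1)=q_n+(\partial T_n(\lambda))\,T_n(\lambda)^{-1}.\label{Phiq}
\end{align}
In particular $\Phi T=T$, and $\partial$ and the coefficients of $\Phi$ map $\cB_n$ into $\cB_{n+1}$.
\end{lemma}

\begin{proof}
On the open chain $L$ is block triangular, so its block with indices $\ge1$ also satisfies \eqref{lax}. For this block, the column $\psi=(\psi_0,\psi_1,\dots)^{\mathsf T}$ satisfies $L\psi=z\psi$. The column $\partial_{t_\ell}\psi+(L^\ell)_{<0}\psi$ is annihilated by $L-z$ and has first entry zero, so it vanishes. With $D_\ell=\partial_{t_\ell}+z^\ell$ this reads
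\begin{equation}\label{lin}
D_\ell\psi=(L^\ell)_{\ge0}\psi .
\end{equation}
The case $\ell=1$ is \eqref{dT}.

By \eqref{lin}, each $D_\ell$ preserves the left module $V_n$ spanned by the $\psi_k$ with $k\ge n$. Therefore
\[
(1-\lambda z)\Phi\psi_n=\exp\Big(-\sum_\ell\frac{\lambda^\ell}{\ell}D_\ell\Big)\psi_n\in V_n[[\lambda]].
\]
This polynomial in $z$ has degree $n+1$ and leading coefficient $-\lambda$, so it equals $d\,\psi_n-\lambda\psi_{n+1}$ for some $d\in\cA_\Lambda[[\lambda]]$. Put $z=\mu^{-1}$ and multiply by $\mu^{n+1}$. Setting $\mu=\lambda$ gives $d=d_n$, which proves \eqref{PhiT}. The coefficient of $\mu$ in \eqref{PhiT} gives the first equality in \eqref{Phiq}, and \eqref{dT} gives the second.
\end{proof}

Let $^*$ be the antilinear anti-automorphism of $\cA_\Lambda$ that fixes the coefficients of all $T_n$. It preserves each $\cB_n$ and agrees with $^+$ modulo $\cI$. Put $\partial^*x=(\partial x^*)^*$ and $\Psi x=(\Phi x^*)^*$. These two maps commute, and
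\begin{equation}\label{star}
\begin{aligned}
\partial^*T_n(\mu)&=\mu^{-1}\big(T_{n+1}(\mu)-T_n(\mu)\big)+T_n(\mu)b_{n+1},\\
(\mu-\lambda)\,\Psi T_n(\mu)&=\mu\, T_n(\mu)T_n(\lambda)^{-1}T_{n+1}(\lambda)-\lambda T_{n+1}(\mu).
\end{aligned}
\end{equation}
Solving \eqref{dT} or \eqref{star} for $T_{n+1}$ shows that the $q_n$ generate $\cA_\Lambda$ as a differential algebra, for either $\partial$ or $\partial^*$.

We compare $\Psi$ with conjugates of $\Phi$ by partial transfer series. Define
\[
\Theta_kx=T_k(\lambda)^{-1}\,(\Phi x)\,T_k(\lambda),\qquad \nabla_k=\partial-\ad q_k .
\]
By \eqref{dT} and \eqref{star},
\begin{equation}\label{defect}
(\partial^*-\nabla_k)T_n(\mu)=[q_n,T_n(\mu)]+[q_k-q_{n+1},T_n(\mu)].
\end{equation}

\begin{lemma}\label{theta}
Let $\cK\supset\cI$ be a $\partial$--stable ideal of $\cA_\Lambda$ containing the coefficients of all $[q_n,T_n(\mu)]$, and let $R=\cA_\Lambda/\cK$. Regard $\Phi$, $\Psi$ and $\Theta_k$ as homomorphisms $\cA_\Lambda\to R[[\lambda]]$.
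\begin{itemize}
\item[(1)] $\partial^*=\nabla_k$ on $\cB_{k-1}$ modulo $\cK$. In particular, $\partial^*$ acts on $R$ as $\partial-\ad H$.
\item[(2)] $\Theta_k\nabla_k=\nabla_k\Theta_k$.
\item[(3)] $(\mu-\lambda)(\Theta_{n+1}-\Psi)T_n(\mu)=\mu\,[T_n(\lambda)^{-1},T_n(\mu)]\,T_{n+1}(\lambda)+\lambda T_{n+1}(\lambda)^{-1}[T_{n+1}(\lambda),T_{n+1}(\mu)]$.
\item[(4)] If $k>n$ and $\Phi[H-q_k,T_n(\mu)]=O(\lambda^m)$, then $(\Theta_{k+1}-\Theta_k)T_n(\mu)=O(\lambda^{m+1})$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For $n<k$ the right side of \eqref{defect} lies in $\cK$. For the last claim take $k=N+1$.

(2) Since $q_k$ commutes with $T_k(\lambda)$ in $R$,
\[
\nabla_k\Theta_kx=T_k(\lambda)^{-1}\Big(\partial\Phi x-\big[q_k+(\partial T_k(\lambda))T_k(\lambda)^{-1},\,\Phi x\big]\Big)T_k(\lambda).
\]
By \eqref{Phiq} the expression in parentheses is $\Phi\nabla_kx$.

(3) Conjugate \eqref{PhiT} by $T_{n+1}(\lambda)$ and subtract the second formula of \eqref{star}.

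(4) Since $\Phi H=H$, formula \eqref{Phiq} can be written as
\[
d_k=1+\lambda(H-q_{k+1})-\lambda\,\Phi(H-q_k).
\]
The coefficients of $\Phi T_n(\mu)$ lie in $\cB_k$, which commutes with $H-q_{k+1}$ modulo $\cI$. Hence $[d_k,\Phi T_n(\mu)]=O(\lambda^{m+1})$. It remains to use $T_{k+1}(\lambda)=d_kT_k(\lambda)$.
\end{proof}

\begin{lemma}\label{comm}
If $[T_n(\lambda),T_n(\mu)]=0$ for all $n$ modulo a $\partial$--stable ideal, then $[\Phi T_n(\mu),\Phi T_n(\nu)]=0$ modulo the same ideal.
\end{lemma}

\begin{proof}
Put $A_\mu=\mu^{-1}T_{n+1}(\mu)$ and $B_\mu=T_n(\mu)$. The $A$'s commute among themselves, and so do the $B$'s. By \eqref{dT}, the derivative of $[B_\mu,B_\nu]=0$ says that
\[
A_\mu B_\nu+B_\mu A_\nu+B_\mu b_{n+1}B_\nu
\]
is symmetric in $\mu,\nu$. Multiply on the left by $B_\lambda$ and take the alternating sum over the permutations of $\lambda,\mu,\nu$. The last two terms drop out, so the alternating sum $W$ of $B_\lambda A_\mu B_\nu$ is zero.

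By \eqref{PhiT}, $\Phi T_n(\mu)=\frac{\lambda\mu}{\lambda-\mu}X_\mu$ with $X_\mu=A_\mu-A_\lambda B_\lambda^{-1}B_\mu$. Now
\[
X_\mu X_\nu=A_\mu A_\nu-A_\lambda B_\lambda^{-1}\big(B_\lambda A_\mu B_\nu+B_\mu A_\nu B_\lambda-B_\mu A_\lambda B_\nu\big)B_\lambda^{-1}.
\]
Hence $[X_\mu,X_\nu]=-A_\lambda B_\lambda^{-1}WB_\lambda^{-1}=0$.
\end{proof}

\medskip
{\bf 3.} {\it Stability and the cubic relation.} Let $\cJ_\Lambda$ be the smallest $\partial$--stable ideal of $\cA_\Lambda$ containing $\cI$ and the coefficients of all $[T_n(\lambda),T_n(\mu)]$.

\begin{prop}\label{stab}
The ideal $\cJ_\Lambda$ is self-adjoint and stable under both hierarchies. All identities of Theorem~\ref{th1}{\rm (c)} hold in $R=\cA_\Lambda/\cJ_\Lambda$.
\end{prop}

\begin{proof}
The coefficient of $\lambda$ in $[T_n(\lambda),T_n(\mu)]$ is $-[q_n,T_n(\mu)]$, so Lemma~\ref{theta} applies. Likewise, Lemma~\ref{comm} gives $\Phi[q_n,T_n(\mu)]=0$ in $R$.

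{\it Step 1.} We show by induction on $m$ that
\begin{equation}\label{ind}
(\Theta_k-\Psi)x=O(\lambda^m)\qquad\text{for all }k\text{ and all }x\in\cB_{k-1}.
\end{equation}
The case $m=1$ is trivial. Assume \eqref{ind}, and let $x=T_n(\mu)$ and $k\ge n+2$. The coefficients of $\Psi x$ and $\partial^*x$ lie in $\cB_{k-1}$. By Lemma~\ref{theta}(1),(2), modulo $\lambda^m$,
\[
\Theta_k\nabla_kx=\nabla_k\Theta_kx\equiv\nabla_k\Psi x=\partial^*\Psi x=\Psi\partial^*x\equiv\Theta_k\partial^*x .
\]
Thus $\Phi(\partial^*-\nabla_k)x=O(\lambda^m)$. By \eqref{defect} we obtain
\begin{equation}\label{far}
\Phi[q_k-q_{n+1},T_n(\mu)]=O(\lambda^m)\qquad\text{for all }k>n,
\end{equation}
the case $k=n+1$ being trivial. Subtracting \eqref{far} from its instance with $k>\max(n,N)$ gives the hypothesis of Lemma~\ref{theta}(4). So $\Theta_kx$ is independent of $k>n$ modulo $\lambda^{m+1}$. Also $\Theta_{n+1}x=\Psi x$, by Lemma~\ref{theta}(3). Since $\Theta_k$ and $\Psi$ are homomorphisms, \eqref{ind} holds with $m+1$ in place of $m$. Hence \eqref{ind} and \eqref{far} hold for every $m$.

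{\it Step 2.} Let $\cK$ be the kernel of $\Phi:\cA_\Lambda\to R[[\lambda]]$. It is a $\partial$--stable ideal. It contains the coefficients of $[T_n(\mu),T_n(\nu)]$ by Lemma~\ref{comm}, and it contains $[b_k,\cB_{k-2}]$ by \eqref{far}.

We claim that $[w_{[i,j]},\cB_{i-2}]\subset\cK$. Use induction on $j-i$ and, for fixed $j-i$, descending induction on $j$, starting from $w_{[i,j]}=0$ for $j>N$. Let $j>i$ and $x\in\cB_{i-2}$. Modulo $\cK$, the element $w_{[i+1,j]}$ commutes with $x$ and with $\partial x\in\cB_{i-1}$. So $\partial w_{[i+1,j]}$ commutes with $x$. By \eqref{first} this gives $[w_{[i,j]},x]\equiv[w_{[i+1,j+1]},x]\equiv0$, which proves the claim.

Therefore $\cI\subset\cK$, and so $\cJ_\Lambda\subset\cK$. Thus $\Phi$ preserves $\cJ_\Lambda[[\lambda]]$. Taking the logarithm, every $\partial_{t_\ell}$ preserves $\cJ_\Lambda$.

{\it Step 3.} By Lemma~\ref{theta}(1), $\cJ_\Lambda$ is $\partial^*$--stable. So $\cJ_\Lambda^*$ is $\partial$--stable, and it contains the generators of $\cJ_\Lambda$. It follows that $\cJ_\Lambda^*=\cJ_\Lambda$. The involutions $^*$ and $^+$ therefore induce the same map of $R$. Hence the $\partial_{\tau_\ell}$ act on $R$, and $\Psi=\exp(-\sum_\ell\lambda^\ell\partial_{\tau_\ell}/\ell)$ there.

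The series $T$ is self-adjoint in $R$ and is annihilated by the $\partial_{t_\ell}$, so it is annihilated by the $\partial_{\tau_\ell}$. For $k=N+1$, Step 1 gives $\Phi=\Ad T(\lambda)\circ\Psi$, and the two factors commute. Taking logarithms yields $\partial_{t_\ell}=\ad H_\ell+\partial_{\tau_\ell}$. Consequently $[\partial_{t_\ell},\partial_{\tau_m}]=-\ad(\partial_{t_\ell}H_m)=0$. Finally, $[H_\ell,H_m]=0$ because $T=T_N$.
\end{proof}

\begin{prop}\label{cubic}
Let $\cK\supset\cI$ be an ideal of $\cA_\Lambda$ that contains all $\Gamma_n$ and is stable under all $\partial_{t_\ell}$. Then $\cK\supset\cJ_\Lambda$.
\end{prop}

\begin{proof}
We compute in $R=\cA_\Lambda/\cK$.

{\it Step 1.} We show that $\gamma_n=[q_n,\psi_n]$ vanishes. Fix $n\ge1$ and write $a=a_n$, $b=b_{n+1}$, $c=[b_n,b]$. Then $\Gamma_n=cb_n-bc+[a,b_n+b]$. From \eqref{lax} we have $\partial q_n=a_n$ and
\[
\partial_{t_2}q_n=(L^2)_{n+1,n}=w_{[n,n+2]}+w_{[n-1,n+1]}+b_{n+1}a_n+a_nb_n .
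\]
Together with \eqref{first} and \eqref{lin} this gives
\begin{align*}
\tfrac12(\partial^2+\partial_{t_2})q_n&=w_{[n,n+2]}+b_{n+1}a_n,\\
D_1\psi_{n-1}&=\psi_n+b_n\psi_{n-1},\\
\tfrac12(D_1^2+D_2)\psi_{n-1}&=\psi_{n+1}+(b_n+b)\psi_n+(b_n^2+a)\psi_{n-1}.
\end{align*}
Every $w_{[i,j]}$ with $i>n$ commutes with $\psi_{n-1}$. Applying $D_1$ to $[b,\psi_{n-1}]=0$ and to $[a_{n+1},\psi_{n-1}]=0$, we find
\begin{equation}\label{two}
[b,\psi_n]=[a,\psi_{n-1}]+c\,\psi_{n-1},\qquad [a_{n+1},D_1\psi_{n-1}]=[w_{[n,n+2]},\psi_{n-1}].
\end{equation}
Now apply $\frac12(D_1^2+D_2)$ to $[b,\psi_{n-1}]=0$, with $b=q_{n+1}-q_n$. By the second relation in \eqref{two}, the terms with $a_{n+1}$ and $w_{[n,n+2]}$ cancel. What remains is
\[
\big[b,\ \psi_{n+1}+(b_n+b)\psi_n+(b_n^2+a)\psi_{n-1}\big]=b\,[a,\psi_{n-1}]+[a,\ \psi_n+b_n\psi_{n-1}].
\]
Expanding, and substituting the first relation in \eqref{two}, we obtain
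\[
[b,\psi_{n+1}]-[a,\psi_n]-c\,\psi_n=\big(cb_n-bc+[a,b_n+b]\big)\psi_{n-1}=\Gamma_n\psi_{n-1}.
\]
On the other hand, $D_1\psi_n=\psi_{n+1}+b\psi_n$ and $[q_n,b]=c$ give
\[
(D_1-b)\gamma_n=[a,\psi_n]+\gamma_{n+1}-[b,\psi_{n+1}]+c\,\psi_n .
\]
Hence $\gamma_{n+1}=(D_1-b)\gamma_n+\Gamma_n\psi_{n-1}$. Since $\gamma_1=0$ and $\Gamma_n=0$, all $\gamma_n$ vanish, and Lemma~\ref{theta} applies.

{\it Step 2.} The map $\Phi$ acts on $R[[\lambda]]$, so the hypothesis of Lemma~\ref{theta}(4) holds for all $m$. Thus $\Theta_{n+1}T_n(\mu)=\Theta T_n(\mu)$, where $\Theta=\Theta_{N+1}$. The homomorphism $\Theta$ annihilates $\cK$, so it commutes with $\partial^*$ by Lemma~\ref{theta}(1),(2). The same commutation holds for $\Psi$.

The coefficient of $\mu$ in Lemma~\ref{theta}(3) gives $\Theta q_n=\Psi q_n$. The $q_n$ generate $\cA_\Lambda$ under $\partial^*$, so $\Theta=\Psi$. The left side of Lemma~\ref{theta}(3) is therefore zero. Starting from $T_0=1$, induction on $n$ now gives $[T_n(\lambda),T_n(\mu)]=0$.
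\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Since $\cK$ is closed, it suffices to argue on each chain $\Lambda$. Proposition~\ref{cubic} gives (a)$\Rightarrow$(b). If (b) holds, then $\pi_\Lambda\cK\supset\cJ_\Lambda$, so the identities in (c) follow from Proposition~\ref{stab}. The first of them shows that $\cK$ is $\partial_{\tau_\ell}$--stable. The implication (c)$\Rightarrow$(d) is trivial.

Assume (d). The derivation $\delta=\partial-\partial_{\tau_1}-\ad H$ of $\cA_\Lambda/\pi_\Lambda\cK$ commutes with $\partial$. By \eqref{firstD},
\[
\delta\Delta_I=-\Big[\sum_{k\in I}b_k,\ \Delta_I\Big].
\]
So $\delta$ annihilates the $b_n$. They generate the algebra under $\partial$, and hence $\delta=0$. Taking $I=[n,n+1]$ gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Put $\cJ=\bigcap_\Lambda\pi_\Lambda^{-1}(\cJ_\Lambda)$. This ideal is closed and shift invariant, and it contains $\cI$. By Proposition~\ref{stab} it is self-adjoint, is stable under both hierarchies, and satisfies (d). By Theorem~\ref{th1} it satisfies (a)--(c). If $\cK\supset\cI$ is closed, is $\partial$--stable and satisfies (b), then $\pi_\Lambda\cK\supset\cJ_\Lambda$ for all $\Lambda$, so $\cK\supset\cJ$. The last assertion follows from (a)$\Rightarrow$(b).
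\end{proof}

\medskip
{\bf 4.} {\it Reduction to the Toda, Belov--Chaltikian and Volterra hierarchies.} By \eqref{supp}, the ideals
\[
\cR_m=\langle w_I\,;\,|I|>m\rangle,\qquad \cR'_m=\langle\Delta_I\,;\,|I|>m\rangle
\]
are stable under the hierarchy. The quotient by $\cR_m$ carries the $m$-field Kostant--Toda hierarchy. For $m=2$ its first flow is the Toda lattice
\[
\partial a_n=b_{n+1}a_n-a_nb_n,\qquad \partial b_n=a_n-a_{n-1}.
\]
Modulo $\cR'_2$, with $u_n=b_n$ and $v_n=\Delta_{[n,n+1]}$, equation \eqref{firstD} is the nonabelian form of the Belov--Chaltikian lattice \cite{BC}:
\[
\partial u_n=u_{n+1}u_n-u_nu_{n-1}+v_{n-1}-v_n,\qquad \partial v_n=u_{n+2}v_n-v_nu_{n-1}.
\]
In these variables $\Gamma_n=[u_n+u_{n+1},v_n]$. Closure preserves stability, so Theorems~\ref{th1} and~\ref{th2} give the following.

\begin{cor}\label{red}
Let $\cR$ be one of the ideals $\cR_m$, $\cR'_m$, and let $\cJ_\cR$ be the closure of $\cJ+\cR$. All flows of the reduced hierarchy and all adjoint flows act on $\cA/\cJ_\cR$, and {\rm (c)} holds there. Moreover, $\cJ_\cR$ is the smallest closed ideal containing $\cI+\cR$ that is stable under the hierarchy and satisfies {\rm (d)}. It is also the smallest closed $\partial_{t_1}$--stable ideal containing $\cI+\cR$ that satisfies {\rm (b)}.
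\end{cor}

The quotient $\cA/\cR'_1$ is the free algebra on the $u_n=b_n$. On it $\Gamma_n=0$, the first flow is the Volterra equation, and $^+$ and $H_\ell$ are those of \cite{WCM}. The ideal studied there is
\[
\cJ_V=\big\langle\, [u_n,u_m],\ \ u_{n+1}u_nu_{n+2}-u_{n+2}u_nu_{n+1}\ ;\ n,m\in\bbZ,\ |n-m|\ge2\,\big\rangle .
\]
Let $\partial_\ell^Vu=K^{(\ell)}$ denote the Volterra hierarchy, defined by $\partial^V_\ell M=[(M^{2\ell})_{\ge0},M]$ with $M=\cS+u\cS^{-1}$.

\begin{cor}
The ideal $\cJ_V$ is the image of $\cJ$, and it is $\partial_\ell^V$--stable for all $\ell$. Modulo $\cJ_V$, every Volterra flow commutes with every adjoint flow, and $[H_\ell,u]=K^{(\ell)}-K^{(\ell)+}$.
\end{cor}

\begin{proof}
We first check that $\partial_{t_\ell}$ induces $\partial_\ell^V$. On an open chain define $p_0=1$, $p_1=y$ and $p_{n+1}=yp_n-u_np_{n-1}$. By \eqref{T}, $T_n=T_{n-1}-\lambda u_nT_{n-2}$, so $\psi_n(y^2)=y^{n-1}p_{n+1}(y)$.

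As in \eqref{lin}, $(\partial_\ell^V+y^{2\ell})p_{n+1}$ is a left linear combination of $p_{n+1},p_{n+3},\dots$. Also, $y^jp_{n+1+j}$ equals $p_{n+1+2j}$ plus a left linear combination of the $p_{n+1+2i}$ with $0\le i<j$. Hence $(\partial_\ell^V+z^\ell)\psi_n\in V_n$. So $(\partial_\ell^V-\partial_{t_\ell})\psi_n$ lies in $V_n$ and has degree less than $n$. It therefore vanishes.

We now use two known facts. First, $\cJ_V$ is the smallest $\partial_{t_1}$--stable ideal containing the $[u_n,u_m]$ with $|n-m|\ge2$ \cite[Theorem 1]{WCM}. Second, $T(\lambda)$ and $T(\mu)$ commute modulo $\cJ_V$ \cite[Theorem 3]{WCM}. The second fact is also the path-graph case of Hwang's commutativity theorem for noncommutative elementary symmetric functions \cite{Hw}.

By the first fact, the image of $\cJ$ contains $\cJ_V$. Setting any of the $u_n$ to zero preserves $\cJ_V$, so the second fact gives (b). The preimage of $\cJ_V$ in $\cA$ is closed and $\partial_{t_1}$--stable, so it contains $\cJ$ by Theorem~\ref{th2}. This preimage thus equals $\cJ+\cR'_1$, and Corollary~\ref{red} applies.
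\end{proof}

\medskip
{\bf 5.} {\it Connection with quantum algebras.} For $\omega\in\bbC^*$ and $\eta\in\bbC$, the bi-quantum Toda algebra of Carpentier, Mikhailov and Wang is the quotient of $\cA/\cR_2$ by the relations
\[
[b_n,b_{n+1}]=(\omega-1)a_n,\quad a_na_{n+1}=\omega a_{n+1}a_n,\quad b_na_n=\omega a_nb_n+\eta a_n,\quad a_nb_{n+1}=\omega b_{n+1}a_n+\eta a_n,
\]
with all other pairs of generators commuting. Its defining ideal is stable under the whole Toda hierarchy \cite[Theorem 8]{CMW25}.

\begin{prop}
{\rm (1)} Every bi-quantum Toda algebra is a quotient of $\cA/\cJ_{\cR_2}$.
{\rm (2)} The elements $b_n,b_{n+1}$ generate a free subalgebra of $\cA_\cJ$, of $\cA/\cJ_{\cR_m}$ for $m\ge2$, and of $\cA/\cJ_{\cR'_m}$ for $m\ge1$.
\end{prop}

\begin{proof}
(1) The defining ideal is closed and contains $\cI$. Modulo this ideal,
\[
\Gamma_n=(\omega a_nb_n-b_na_n)+(a_nb_{n+1}-\omega b_{n+1}a_n)=-\eta a_n+\eta a_n=0 .
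\]
So it contains $\cJ$ by Theorem~\ref{th2}.

(2) Restrict to $\Lambda=[n,n+1]$ and set $\Delta_\Lambda=0$. This maps $\cA$ onto the free algebra $\bbC\langle b_n,b_{n+1}\rangle$. The kernel is closed and stable, and it contains $\cI$, all $\Gamma_k$, and the ideals $\cR_m$, $\cR'_m$ in the statement. Hence it contains $\cJ$ and each $\cJ_\cR$ in the statement.
\end{proof}

In a bi-quantum Toda algebra the commutator $c=[b_n,b_{n+1}]$ satisfies $b_nc=\omega cb_n+\eta c$. So $\cA/\cJ_{\cR_2}$ lies strictly between the free Toda algebra and each of these quantisations. Its Hamiltonians $H_\ell$ contain no parameters and give commuting Hamiltonians for all $\omega$ and $\eta$ at once.

We have not treated the Ablowitz--Ladik lattice or the anticommuting ideal $\hat\cJ$ of \cite{WCM}, so part (ii) of the conjecture made there is not addressed. We also do not know a basis of $\cA_\cJ$, or whether the Toda ideal is generated by finitely many polynomials and their shifts.

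\end{document}
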